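# Sharp Limits of Statistical Inference for Local Granger Causality in the Frequency Domain

Claude

*Autonomous unpublished manuscript*

## Abstract

The frequency-domain causality measure of Geweke and Hosoya is usually estimated by inserting a fitted spectrum into its definition. We determine when this measure, and its local version for locally stationary processes, can be estimated at all. The spectral density is bounded above and below throughout. For autoregressions of order $k$ with two blocks of dimension $d$, the minimax risk is $d\,T^{-\Theta(1/(d\sqrt k))}$. The required sample size is therefore exponential in $d\sqrt k$, even for sparse models, whereas it is polynomial for the time-domain measure. For coefficients of size $e^{-w(j)}$ at lag $j$, uniformly consistent estimation is possible if and only if $\sum_j w(j)j^{-3/2}=\infty$. Geweke's invertibility condition does not remove the difficulty for frequency-specific causality: under it, averages against weights with $q$ derivatives have minimax rate exactly $(\log T)^{-2q}$. We also derive the non-normal limit law of the parametric estimator and construct consistent, uniformly valid lower confidence bounds.

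## 1 Introduction

Granger (1969) defined causality between time series through prediction. Geweke (1982) quantified it by a time-domain measure and by a function of frequency. The average of this function is the one-way effect of Hosoya (1991), and its integrals over frequency bands are widely reported in neuroscience (Barnett and Seth, 2011). The one-way effect equals the time-domain measure under an invertibility condition of Geweke, and is smaller in general.

Inference for these quantities has mostly relied on the delta method in a fixed parametric model. Yao and Hosoya (2000) constructed Wald procedures, and Breitung and Candelon (2006) tested non-causality at one frequency. Gutknecht and Barnett (2023) found the null distribution of the band-limited estimator. Dhamala et al. (2008) proposed a nonparametric estimator based on spectral factorization. The reliability of such estimates was questioned by Stokes and Purdon (2017) and defended by Barnett et al. (2018). To our knowledge, no minimax theory has been available for the frequency-domain measure.

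Causality between locally stationary processes was considered by Hirukawa (2012). Liu, Taniguchi and Ombao (2021) localized Hosoya's measure and developed parametric inference for it. They left three directions open: high-dimensional inference, possibly by the Lasso; nonparametric inference; and frequency-specific inference. This paper finds the limit of what any estimator can achieve in each direction.

1. **Dimension and order.** The sample complexity of an autoregression is exponential in $d\sqrt k$, and sparsity does not help (Theorem 3.1).
2. **Nonparametric classes.** Uniform consistency has a sharp threshold at coefficient decay of about $e^{-\sqrt j}$. Infinite differentiability of the spectrum is not enough (Theorem 3.2).
3. **Frequency-specific causality.** Under Geweke's condition and any finite smoothness, the minimax error in the bounded Lipschitz metric is of exact order $(\log T)^{-2}$ (Theorem 3.3).

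The lower bounds apply to stationary processes as well. In every case the spectral density itself can be estimated at a polynomial rate, so the difficulty lies in the causality measure.

Several earlier ideas are used. The measure contains a Mahler measure, whose Hölder continuity at fixed degree is due to Chern and Vaaler (2001). The order $\sqrt k$ for multiple zeros of bounded polynomials, and the use of powers of Halász's polynomial, appear in Borwein, Erdélyi and Kós (1999). The series in Theorem 3.2 is the quasi-analyticity criterion of Carleson (1952), Salinas and Korenblum; see Sodin (2019), also for its link with the Stieltjes moment problem. The sensitivity of Jordan blocks is classical (Trefethen and Embree, 2005). Tsiamis and Pappas (2021) proved exponential lower bounds for identifying poorly excited linear systems. Our systems are fully excited, and their coefficients are easy to learn. Pötscher (2002) treats other ill-posed problems in time series.

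Section 2 sets up the model and represents the measure. Section 3 states the main results, Section 4 gives a numerical example, and Section 5 concludes. The proofs for Section 3 are in Appendix A, with auxiliary results in Appendices B and C.

### 1.1 Notations

The operator and Frobenius norms are $\|\cdot\|$ and $\|\cdot\|_F$. Functions of $z$ are regarded as functions of $\lambda\in[-\pi,\pi]$ through $z=e^{i\lambda}$, and $dm=d\lambda/2\pi$. We write $\|\Phi\|_\infty=\sup_{|z|\le1}\|\Phi(z)\|$ and $\|\Phi\|_2^2=\int\|\Phi\|_F^2\,dm$. Subscripts $11,12,21,22$ denote $d\times d$ blocks. Positive constants $c,C$ may change from line to line and never depend on $T$.

## 2 Local Granger Causality

Fix $L>1$. Let $\mathcal A$ be the set of power series $\Phi(z)=\sum_{j\ge0}\Phi_jz^j$ with real, summable $2d\times2d$ coefficients such that $\Phi_0$ is lower triangular with positive diagonal and
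$$\|\Phi\|_\infty\le L,\qquad \|\Phi^{-1}\|_\infty\le L .$$
The triangular form only normalizes the innovations. With $\Lambda=\Phi^{-1}$, the associated spectral density is $\Lambda\Lambda^*/2\pi$. We consider three subclasses:
$$\begin{aligned}
\mathcal V(d,k)&=\{\Phi\in\mathcal A:\ \Phi_j=0\text{ for }j>k\},\\
\mathcal W(w)&=\{\Phi\in\mathcal A:\ \|\Phi_j\|\le Le^{-w(j)}\},\\
\mathcal P(\alpha)&=\{\Phi\in\mathcal A:\ \|\Phi_j\|\le L(1+j)^{-\alpha}\},\qquad\alpha>1 .
\end{aligned}$$

**Assumption 2.1.** For a given class $\mathcal C\subset\mathcal A$, the observations $X_t=(X_t^{(1)\top},X_t^{(2)\top})^\top$ satisfy
$$\sum_{j\ge0}\Phi_j(t/T)X_{t-j}=\epsilon_t,\qquad t=1,\dots,T .$$
Here $X_t=0$ for $t\le0$ and the $\epsilon_t$ are independent $\mathcal N(0,I_{2d})$. The path $v\mapsto\Phi(v)$ takes values in $\mathcal C$, and for a fixed $\beta\in(0,1]$,
$$\sum_j\|\Phi_j(v)-\Phi_j(v')\|\le L|v-v'|^\beta,\qquad v,v'\in[0,1].$$

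We fix a rescaled time $u\in(0,1)$ and put $\gamma=\beta/(2\beta+1)$. Thus $T^{-\gamma}$ is the usual rate for a time-varying coefficient.

The causality from $X^{(2)}$ to $X^{(1)}$ at frequency $\lambda$, and over a band $B$, is
$$\mathrm{FGC}_\Phi(\lambda)=\log\frac{\det(\Lambda_{11}\Lambda_{11}^*+\Lambda_{12}\Lambda_{12}^*)}{\det(\Lambda_{11}\Lambda_{11}^*)},\qquad \mathrm{GC}_B(\Phi)=\int_B\mathrm{FGC}_\Phi\,dm .$$
A band is a set $\{\lambda_1\le|\lambda|\le\lambda_2\}$ with $0\le\lambda_1<\lambda_2\le\pi$. It is *proper* unless it equals $[-\pi,\pi]$. For the full band we omit $B$.

The quantity $\mathrm{GC}(\Phi(u))$ is the local Granger causality of Liu et al. (2021). Indeed, their companion process corresponds to $\Lambda_{22}(0)\epsilon_t^{(2)}$, so the term that they subtract from the spectrum of $X^{(1)}$ is $\Lambda_{12}\Lambda_{12}^*/2\pi$.

Geweke's time-domain measure $F(\Phi)$ is the log ratio of the determinants of two one-step prediction error covariances of $X^{(1)}$. The first uses its own past, and the second uses the joint past.

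**Proposition 2.1.** *Let $D_\Phi=\det\Phi_{22}$ and $Q_\Phi=(\Phi^*\Phi)_{22}$. Then*
$$\mathrm{FGC}_\Phi=\log\det Q_\Phi-2\log|D_\Phi|,\qquad F(\Phi)=\int\log\det Q_\Phi\,dm-2\log|D_\Phi(0)|. \tag{2.1}$$
*Moreover, $0\le\mathrm{GC}(\Phi)\le F(\Phi)\le4d\log L$. For polynomial $\Phi$,*
$$\mathrm{GC}(\Phi)=F(\Phi)-2\sum_{D_\Phi(z)=0,\ |z|<1}\log(1/|z|). \tag{2.2}$$
*The function $\log\det Q_\Phi(\lambda)$ and the measure $F(\Phi)$ are Lipschitz in $\Phi$ for $\|\cdot\|_\infty$, with constant $C(L)d$.*

*Proof.* Apply Jacobi's identity $\det(A^{-1})_{11}=\det A_{22}/\det A$ to $A=\Phi$ and to $A=\Phi^*\Phi$. This gives the first formula. By Kolmogorov's formula, the two prediction error covariances have log determinants $\int\log\det Q_\Phi\,dm-2\log\det\Phi_0$ and $2\log|D_\Phi(0)|-2\log\det\Phi_0$. This gives the second. The eigenvalues of $Q_\Phi$ lie in $[L^{-2},L^2]$, and the singular values of $\Phi_{22}(0)$ lie in $[L^{-1},L]$. The remaining claims follow from these bounds and Jensen's formula and inequality. ∎

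*Geweke's condition* is that $D_\Phi$ has no zero in $|z|\le1$. It implies $\mathrm{GC}=F$. We write $\mathcal C^{\mathrm{inv}}$ for the part of $\mathcal C$ on which it holds.

The next result shows that stability of the whole system places no restriction on the zeros of $D_\Phi$.

**Proposition 2.2.** *Let $\varphi$ be a $d\times d$ power series with real summable coefficients and $\varphi(0)=I$. Put*
$$\Phi[\varphi]=I+N\otimes(\varphi-I),\qquad N=\begin{pmatrix}-1&1\\-1&1\end{pmatrix}.$$
*Then $\Phi[\varphi]_{22}=\varphi$ and $\|\Phi[\varphi]^{\pm1}\|_\infty\le1+2\|\varphi-I\|_\infty$. The Kullback–Leibler divergence between the laws generated by two paths $\Phi[\varphi(v)]$ and $\Phi[\psi(v)]$ satisfies*
$$\mathcal K\le2\sum_{t=1}^T\sum_j\|\varphi_j(t/T)-\psi_j(t/T)\|_F^2. \tag{2.3}$$

*Proof.* We have $N^2=0$ and $\|N\|=2$, so the inverse is $I-N\otimes(\varphi-I)$ and the norm bounds follow. Under either law, $W_t=X_t^{(2)}-X_t^{(1)}$ equals $\epsilon_t^{(2)}-\epsilon_t^{(1)}$ for $t\ge1$. The conditional laws of $X_t$ given the past are normal with covariance $I$. Their means differ by $\sum_j(\psi_j-\varphi_j)W_{t-j}$ in each block. The chain rule gives (2.3). ∎

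## 3 Statistical Inference for Local Granger Causality

Define the minimax risk
$$R_T(\mathcal C,B)=\inf_{\hat G}\ \sup\ \mathbb E\,\bigl|\hat G-\mathrm{GC}_B(\Phi(u))\bigr|,$$
where the supremum is over the paths in Assumption 2.1. Our upper bounds are attained by $\mathrm{FGC}_{\hat\Phi}$, where $\hat\Phi\in\mathcal C$ is the minimum distance estimator of Lemma B.1.

### 3.1 Dimension and lag order

Put $C_*=2e+4\pi\log L$ and $\nu=d\min\{k,C_*\sqrt k\}$.

**Theorem 3.1.** *There is an absolute constant $L_0\ge9$ such that, for $L\ge L_0$ and all $T,d,k$ with $dk\ge2$,*
$$c\,d\,T^{-\gamma/(d\lfloor\sqrt k\rfloor)}\ \le\ R_T(\mathcal V(d,k))\ \le\ C\,d\,T^{-\gamma/\nu}.$$
*The constants depend only on $L,\beta,u$. In addition:*

*(i) The upper bound holds for $\mathbb E\int|\mathrm{FGC}_{\hat\Phi}-\mathrm{FGC}_{\Phi(u)}|\,dm$, and hence for all bands at once.*

*(ii) The lower bound holds over a known one-parameter subclass in which each equation involves at most four series.*

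*(iii) If $L\ge2^{k+1}+5$, then $R_T(\mathcal V(d,k))\asymp d\,T^{-\gamma/(dk)}$. In particular, $R_T(\mathcal V(d,1))\asymp d\,T^{-\gamma/d}$ uniformly in $d\ge2$.*

*(iv) The time-domain measure satisfies $\mathbb E|F(\hat\Phi)-F(\Phi(u))|\le Cd^2k^8T^{-\gamma}$.*

**Remark.** A constant estimator has risk $O(d)$. By Theorem 3.1, risk $o(d)$ is achievable if and only if $d\sqrt k=o(\log T)$. For small $\delta$, risk $\delta d$ requires $(1/\delta)^{\Theta(d\sqrt k)}$ observations. For a bivariate series, uniform consistency is possible exactly when $k=o(\log^2T)$. By (ii), no penalization can improve these conclusions.

### 3.2 Nonparametric estimation

In this subsection and the next, $d$ is fixed.

**Assumption 3.1.** The function $w:[0,\infty)\to[0,\infty)$ is continuous and nondecreasing, with $w(0)=0$. For large $t$, the function $tw'(t)$ is continuous and increases to infinity.

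**Theorem 3.2.** *Suppose Assumption 3.1 holds.*

*(i) If $\sum_jw(j)j^{-3/2}=\infty$, then for every $L$, uniformly over paths in $\mathcal W(w)$,*
$$\mathbb E\int|\mathrm{FGC}_{\hat\Phi}-\mathrm{FGC}_{\Phi(u)}|\,dm\le CT^{-c}.$$

*(ii) If $\sum_jw(j)j^{-3/2}<\infty$ and $L\ge L_0(w)$, then $R_T(\mathcal W(w),B)\ge1/20$ for every $T$ and every band $B$. If $B$ is proper, the same bound holds for $\mathcal W(w)^{\mathrm{inv}}$.*

**Remark.** There is no intermediate regime: either the risk decays polynomially or it does not decay. For $w(j)=j^a$, estimation is possible exactly when $a\ge1/2$. For $w(j)=\sqrt j/(\log j)^b$ at large $j$, it is possible exactly when $b\le1$.

The processes used for (ii) have the form of Proposition 2.2, so their moving average coefficients also decay like $e^{-w(j)}$. They satisfy the summability condition of Liu et al. (2021). Hence no nonparametric estimator is uniformly consistent under that condition.

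### 3.3 Frequency-specific causality under Geweke's condition

One might hope to avoid the problem by assuming Geweke's condition and replacing bands with smooth weights. For an integer $q\ge1$, let $\mathcal X_q$ be the set of $2\pi$-periodic functions whose derivatives of orders $0,\dots,q$ are bounded by one. The case $q=1$ below is the bounded Lipschitz metric.

**Theorem 3.3.** *Let $\alpha>1$ and $L\ge L_0(\alpha)$. With the outer supremum taken over paths in $\mathcal P(\alpha)^{\mathrm{inv}}$, as $T\to\infty$,*
$$\inf_{\hat g}\ \sup\ \mathbb E\sup_{\chi\in\mathcal X_q}\Bigl|\int\chi\,(\hat g-\mathrm{FGC}_{\Phi(u)})\,dm\Bigr|\ \asymp\ (\log T)^{-2q}.$$
*The lower bound holds already for one weight $\chi_T$ that is known in advance.*

**Remark.** The rate depends on neither $\alpha$ nor $\beta$. Any other spectral measure that agrees with Geweke's under his condition inherits this lower bound, and also Theorem 3.2(ii) for proper bands.

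### 3.4 Limit distributions and confidence bounds

Let $\theta\mapsto\Phi_\theta\in\mathcal V(d,k)$ be continuously differentiable near $\theta_0$, and write $D_\theta(\lambda)=\det\Phi_{\theta,22}(e^{i\lambda})$. Suppose that
$$\sqrt n(\hat\theta-\theta_0)\xrightarrow{d}\xi .$$
For the local Whittle estimator with bandwidth $b_T$, Liu et al. (2021) obtain this with $n=Tb_T$ and $\xi$ normal.

**Theorem 3.4.** *Suppose $D_{\theta_0}$ has real zeros. Let $r$ be their largest multiplicity, and let $\lambda_1,\dots,\lambda_s\in(-\pi,\pi]$ be those of multiplicity $r$. Put*
$$Z_j=r!\,\nabla_\theta D_{\theta_0}(\lambda_j)^\top\xi\big/\partial_\lambda^rD_{\theta_0}(\lambda_j).$$
*Then, for a nonrandom vector $g$,*
$$n^{1/(2r)}\{\mathrm{GC}(\Phi_{\hat\theta})-\mathrm{GC}(\Phi_{\theta_0})\}\xrightarrow{d}\mathbf 1_{\{r=1\}}\,g^\top\xi-2\sum_{j=1}^s\ \sum_{y\in\mathbb C:\ y^r=-Z_j}(\operatorname{Im}y)_+ .$$
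*If there are no real zeros, the rate is $\sqrt n$ and the limit is $g^\top\xi$.*

**Example 1.** Take $d=1$ and $\Phi_\theta=\Phi[(1-z)^2-\theta z^2]$ with $\theta_0=0$. The rate is $n^{1/4}$ and the limit is $-2\sqrt{\xi_+}$. So the asymptotic normality in Theorem 3.4 of the arXiv version of Liu et al. (2021) needs the further hypothesis that $D$ has no real zeros. This hypothesis holds under non-causality, where $\Phi_{12}=0$ and $\det\Phi=D\det\Phi_{11}$. Their test of non-causality is therefore unaffected.

One-sided inference remains possible in all our classes, as it does for the semicontinuous functionals of Donoho (1988).

**Theorem 3.5.** *Let $\mathcal C=\mathcal P(\alpha)$. There is a statistic $\underline g_T(\lambda)$ such that*
$$\inf\ \mathbb P\{\underline g_T(\lambda)\le\mathrm{FGC}_{\Phi(u)}(\lambda)\text{ for all }\lambda\}\to1,$$
*where the infimum is over all paths. For every fixed path, $\int|\underline g_T-\mathrm{FGC}_{\Phi(u)}|\,dm\to0$ in probability.*

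## 4 Numerical Illustration

The exponential barrier does not require zeros on the unit circle. Let $J$ be the $d\times d$ matrix with ones on the superdiagonal and zeros elsewhere, and let $E=e_de_1^\top$. Consider
$$X_t=A_\theta X_{t-1}+\epsilon_t,\qquad A_\theta=N\otimes(2J+\theta E).$$
This is a sparse autoregression with $A_\theta^2=0$, so it is one-dependent. Here $D(z)=1-2^{d-1}\theta z^d$. By (2.2), moving $\theta$ away from zero changes the causality by
$$-2\max\{0,\log(2^{d-1}|\theta|)\}+O(d|\theta|).$$

Take $d=64$ and compare $\theta=0$ with $\theta=10^{-6}$. The two causalities differ by about $59.7$. By (2.3) and Pinsker's inequality, the two laws are within $0.1$ in total variation even for $T=10^{10}$. Each parameter value is a regular point in Theorem 3.4, and the first satisfies Geweke's condition.

## 5 Conclusion

We have identified the statistical limits of frequency-domain Granger causality in the dimension, the lag order, the decay of the coefficients and the frequency resolution. For general $k$ and fixed $L$, the exponent in Theorem 3.1 is determined only up to a constant factor.

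The lower bounds are worst-case statements, and their common source is a nearly singular block $\Phi_{22}(e^{i\lambda})$. If its singular values are at least $\varsigma$ at all frequencies, then (2.1) gives a plug-in error of at most $Cd\|\hat\Phi-\Phi\|_\infty/\varsigma$ once $\|\hat\Phi-\Phi\|_\infty\le\varsigma/2$. This margin can be estimated from the data, and we suggest reporting it with any frequency-domain estimate. When it is small, the time-domain measure and the lower bound of Theorem 3.5 remain reliable.

## References

Barnett, L., Barrett, A. B. and Seth, A. K. (2018). Solved problems for Granger causality in neuroscience: a response to Stokes and Purdon. *NeuroImage* 178.

Barnett, L. and Seth, A. K. (2011). Behaviour of Granger causality under filtering. *J. Neurosci. Methods* 201.

Borwein, P., Erdélyi, T. and Kós, G. (1999). Littlewood-type problems on [0,1]. *Proc. London Math. Soc.* 79.

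Breitung, J. and Candelon, B. (2006). Testing for short- and long-run causality: a frequency-domain approach. *J. Econometrics* 132.

Carbery, A., Christ, M. and Wright, J. (1999). Multidimensional van der Corput and sublevel set estimates. *J. Amer. Math. Soc.* 12.

Carleson, L. (1952). Sets of uniqueness for functions regular in the unit circle. *Acta Math.* 87.

Chern, S.-J. and Vaaler, J. D. (2001). The distribution of values of Mahler's measure. *J. Reine Angew. Math.* 540.

Dhamala, M., Rangarajan, G. and Ding, M. (2008). Estimating Granger causality from Fourier and wavelet transforms of time series data. *Phys. Rev. Lett.* 100.

Donoho, D. L. (1988). One-sided inference about functionals of a density. *Ann. Statist.* 16.

Geweke, J. (1982). Measurement of linear dependence and feedback between multiple time series. *J. Amer. Statist. Assoc.* 77.

Granger, C. W. J. (1969). Investigating causal relations by econometric models and cross-spectral methods. *Econometrica* 37.

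Gutknecht, A. J. and Barnett, L. (2023). Sampling distribution for single-regression Granger causality estimators. *Biometrika* 110.

Hirukawa, J. (2012). On the causality between multiple locally stationary processes. *Adv. Decis. Sci.*, Article 261707.

Hosoya, Y. (1991). The decomposition and measurement of the interdependency between second-order stationary processes. *Probab. Theory Related Fields* 88.

Ingham, A. E. (1934). A note on Fourier transforms. *J. London Math. Soc.* 9.

Levin, B. Ja. (1964). *Distribution of Zeros of Entire Functions*. AMS.

Liu, Y., Taniguchi, M. and Ombao, H. (2021). Statistical inference for local Granger causality. arXiv:2103.00209; *Statistica Sinica*, doi:10.5705/ss.202023.0317.

Pötscher, B. M. (2002). Lower risk bounds and properties of confidence sets for ill-posed estimation problems. *Econometrica* 70.

Shohat, J. A. and Tamarkin, J. D. (1943). *The Problem of Moments*. AMS.

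Sodin, S. (2019). On the number of zeros of functions in analytic quasianalytic classes. arXiv:1902.05016.

Stokes, P. A. and Purdon, P. L. (2017). A study of problems encountered in Granger causality analysis from a neuroscience perspective. *Proc. Natl. Acad. Sci. USA* 114.

Trefethen, L. N. and Embree, M. (2005). *Spectra and Pseudospectra*. Princeton University Press.

Tsiamis, A. and Pappas, G. J. (2021). Linear systems can be hard to learn. arXiv:2104.01120.

Yao, F. and Hosoya, Y. (2000). Inference on one-way effect and evidence in Japanese macroeconomic data. *J. Econometrics* 98.

## A Proofs

We use Le Cam's two-point bound. If two laws have divergence $\mathcal K$ and their targets are at distance $\Delta$, every estimator has maximal risk at least
$$\tfrac12\Delta\bigl(1-\sqrt{\mathcal K/2}\bigr). \tag{A.1}$$

Put $P_\Phi=L^{-d}D_\Phi$. Then
$$\|P_\Phi\|_\infty\le1,\qquad|P_\Phi(0)|\ge L^{-2d},\qquad\eta:=\|P_\Phi-P_\Psi\|_\infty\le\min\{2,\ d\|\Phi-\Psi\|_\infty\}.$$
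By Proposition 2.1,
$$|\mathrm{FGC}_\Phi-\mathrm{FGC}_\Psi|\le Cd\|\Phi-\Psi\|_\infty+2\log\Bigl(1+\frac\eta{|P_\Phi|}\Bigr)+2\log\Bigl(1+\frac\eta{|P_\Psi|}\Bigr). \tag{A.2}$$

### A.1 Proof of Theorem 3.1

*Upper bound.* Since $d^{1/\nu}\le C$, inequality (A.2) and Lemma C.1 give
$$\int|\mathrm{FGC}_\Phi-\mathrm{FGC}_\Psi|\,dm\le Cd\|\Phi-\Psi\|_\infty^{1/\nu}\qquad\text{on }\mathcal V(d,k).$$
By Lemma B.1(a) and Jensen's inequality, the risk is at most $Cd(dk^8T^{-\gamma})^{1/\nu}$. The factor $(dk^8)^{1/\nu}$ is bounded because $\nu\ge d\sqrt k$. This proves the upper bound and (i). Part (iv) follows from Lemma B.1(a) and Proposition 2.1.

*Lower bound.* Take $r=s=\lfloor\sqrt k\rfloor$, and let $h$ be the polynomial of degree at most $s$ from Lemma C.2. With $J,E$ as in Section 4 and $\ell=rd$, define for $|\theta|\le1$
$$\varphi_\theta=h^rI-z^r(J+\theta E),\qquad\text{so that}\qquad\det\varphi_\theta=h^\ell-\theta z^\ell .$$
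The degree is at most $k$, and $\|h\|_\infty^r$ is bounded by an absolute constant. Hence $\Phi[\varphi_\theta]\in\mathcal V(d,k)$ for $L\ge L_0$. Each equation involves at most two coordinates of each block.

Let $I(\theta)=\int\log|\det\varphi_\theta|\,dm$. Jensen's formula gives $I(\theta)\ge0$ and $I(0)=0$. For $\theta=\tau^\ell$ with $0<\tau\le\tau_0$,
$$h^\ell-\theta z^\ell=\prod_{\omega^\ell=1}(h-\tau\omega z).$$
At least $\ell/6$ of the roots $\omega$ satisfy $|\arg\omega|\le\pi/3$. Lemma C.2 and Jensen's formula therefore give
$$I(\theta)\ge c\ell\tau/s\ge cd\tau .$$

Write $G(\theta)=\mathrm{GC}(\Phi[\varphi_\theta])$. The term $\log\det Q$ in (2.1) has second derivative $O(d)$ in $\theta$. Consequently, after decreasing $\tau_0$,
$$2G(0)-G(\theta)-G(-\theta)\ge2I(\theta)+2I(-\theta)-Cd\theta^2\ge cd\tau .$$
So for one choice of sign, $|G(\pm\theta)-G(0)|\ge cd\tau$.

Take $\tau=\tau_0T^{-\gamma/\ell}$, so that $\theta\le\tau_0T^{-\gamma}$, and put $b=T^{-1/(2\beta+1)}$. Compare the constant path $\theta(v)=0$ with
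$$\theta(v)=\pm\theta\,(1-|v-u|/b)_+ .$$
Both satisfy Assumption 2.1, since $\theta b^{-\beta}\le1$. By (2.3),
$$\mathcal K\le2\theta^2(2Tb+1)\le6\tau_0^2\le1/2$$
for small $\tau_0$. Now (A.1) proves the lower bound and (ii).

For (iii), repeat the argument with $s=1$, $h=1-z$ and $r=k$. Proposition 2.2 bounds the norms by $2^{k+1}+5$. For such $L$ we also have $\nu=dk$. ∎

### A.2 Proof of Theorem 3.2

(i) Assumption 3.1 gives $w(j)/\log j\to\infty$. Thus $\mathcal W(w)$ lies in a class $\mathcal P(2)$ with a larger constant. The result follows from (A.2), Lemma C.3, Lemma B.1(b) and Jensen's inequality.

(ii) We use constant paths and a scalar $\varphi$. For $d>1$, replace $\varphi$ by $\varphi\oplus I_{d-1}$. Take $\varphi$ from Lemma C.4, applied to $w(2\,\cdot)$, and let $\sigma\ge1/20$ be its singular mass.

For the full band, compare $\varphi(z)$ with $\varphi(\rho z)$. Both give members of $\mathcal W(w)$ when $L\ge L_0(w)$. As $\rho\uparrow1$, we have $\varphi(\rho\,\cdot)\to\varphi$ uniformly. For fixed $T$, (2.3) then gives $\mathcal K\to0$, and the terms $\log\det Q$ converge. By (C.2), however, the difference of the causalities tends to $2\sigma$. Hence (A.1) gives $R_T\ge\sigma$.

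A proper band has an endpoint $\lambda_0\in(0,\pi)$. Put
$$\psi_{\omega,\rho}(z)=\varphi(\rho e^{i\omega}z)\,\varphi(\rho e^{-i\omega}z).$$
Its coefficients are real, and the $j$th is bounded by
$$C\sum_{l=0}^je^{-w(2l)-w(2j-2l)}\le Ce^{-w(j)} .$$
Thus $\Phi[\psi_{\omega,\rho}]\in\mathcal W(w)^{\mathrm{inv}}$ for $\rho<1$ and $L\ge L_0(w)$.

For $\omega\in(0,\pi)$ not an endpoint of $B$, (2.1) and (C.2) give
$$\lim_{\rho\uparrow1}\mathrm{GC}_B(\Phi[\psi_{\omega,\rho}])=\mathrm{GC}_B(\Phi[\psi_{\omega,1}])+4\sigma\mathbf 1_{\{\omega\in B\}} .$$
The first term on the right is continuous in $\omega$, because translation is continuous in $L^1$. Compare $\omega=\lambda_0-\delta$ with $\omega=\lambda_0+\delta$, and let first $\rho\uparrow1$ and then $\delta\downarrow0$. Both functions converge uniformly to $\psi_{\lambda_0,1}$, so $\mathcal K\to0$. The distance between the targets tends to $4\sigma$, and (A.1) completes the proof. ∎

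### A.3 Proof of Theorem 3.3

*Upper bound.* Apply Lemma B.1(b) with $\mathcal C=\mathcal P(\alpha)^{\mathrm{inv}}$. By Markov's inequality there is $\eta=T^{-c}$ such that $d\|\hat\Phi-\Phi(u)\|_\infty\le\eta$ outside an event of probability $O(\eta)$. The loss is bounded, so this event is negligible. Off the event, the terms $\log\det Q$ contribute $O(\eta)$. It remains to treat
$$V=\log|P_{\hat\Phi}|-\log|P_{\Phi(u)}| .$$

Put $a=2d\log L$ and $\ell=\log(1/\eta)$. By Geweke's condition, each $-\log|P|$ is a nonnegative harmonic function near the closed disc, with value at most $a$ at the origin. Hence $\int|V|\,dm\le2a$.

Harnack's inequality gives $|P|\ge\eta^{1/2}$ on the circle of radius $\rho=1-4a/\ell$. Therefore $|V|\le\eta^{1/2}$ on that circle. The Fourier coefficients of $V$ on the unit circle then satisfy
$$|\hat V_j|\le\eta^{1/2}\rho^{-|j|}\le\eta^{1/4},\qquad|j|\le n:=\lfloor\ell^2/(32a)\rfloor .$$
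By Jackson's theorem, each $\chi\in\mathcal X_q$ is uniformly within $Cn^{-q}$ of a trigonometric polynomial of degree $n$. It follows that
$$\Bigl|\int\chi V\,dm\Bigr|\le Cn^{-q}+Cn\eta^{1/4}\le C(\log T)^{-2q}.$$

*Lower bound.* Again it suffices to take $d=1$. Let $\ell=\lceil\log T\rceil$ be large, and put $r=\lceil\alpha\rceil$ and $a=1-20/\ell$. Define
$$b(z)=\frac{1-z}{1-az},\qquad\varphi=(1-z)^{2r}\,b^\ell .$$
On the unit circle, $|1-az|^2=(1-a)^2+a|1-z|^2$. Hence $|b|^\ell\le C$ everywhere on the circle, and $|b|\le1/10$ for $|\lambda|\le2/\ell$. Moreover,
$$(b^\ell)'=-\frac{20\,b^\ell}{(1-z)(1-az)} .$$
By induction, $|(b^\ell)^{(j)}|\le C|b|^\ell|1-z|^{-2j}$ on the circle for $j\le r$. Thus the derivatives of $\varphi$ of orders $0,\dots,r$ are bounded by $C|b|^\ell$.

Let $K_s$ be the kernel in the proof of Lemma C.2, with $s=10\ell$. Let $p$ be the periodic convolution of $\mathbf 1_{[-1/\ell,1/\ell]}$ with the probability density proportional to $K_s^\ell$. Then $p$ is an even trigonometric polynomial of degree at most $10\ell^2$, with
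$$0\le p\le1,\qquad\int p\,dm=1/(\pi\ell).$$
For $1/\ell\le|\lambda|\le\pi$ we have $K_s\le\pi^2/100<e^{-2}$. Also $\int K_s^\ell\,dm\ge(20\ell^2+1)^{-1}$, since $K_s^\ell$ is a nonnegative trigonometric polynomial with value one at zero. Together with $|K_s^{(j)}|\le s^j$, these bounds show that $p$ and its first $r$ derivatives are $O(\ell^Ce^{-2\ell})$ for $|\lambda|\ge2/\ell$.

Put $n=10\ell^2+1$. Then $g(e^{i\lambda})=e^{in\lambda}p(\lambda)$ defines a real polynomial $g$ with $g(0)=0$. Let $\psi=\varphi e^{\ell g}$. We bound the derivatives of $\psi-\varphi=\varphi(e^{\ell g}-1)$ of orders $0,\dots,r$.

- For $|\lambda|\le2/\ell$, they are $O(10^{-\ell}\ell^{3r}e^\ell)$, by Bernstein's inequality.
- For $|\lambda|\ge2/\ell$, they are $O(\ell^Ce^{-2\ell})$.

So $\psi-\varphi=O(e^{-\ell})$ in $C^r$. It follows that $\Phi[\varphi]$ and $\Phi[\psi]$ belong to $\mathcal P(\alpha)$ for $L\ge L_0(\alpha)$. For the corresponding constant paths, $\mathcal K\le CTe^{-2\ell}\to0$.

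For $\chi_T=n^{-q}\cos n\lambda\in\mathcal X_q$, since $2n$ exceeds the degree of $p$,
$$\int\chi_T(\log|\psi|-\log|\varphi|)\,dm=\ell n^{-q}\int p\cos^2n\lambda\,dm=\frac{n^{-q}}{2\pi}.$$
By (2.1), the two targets differ by $n^{-q}/\pi+O(e^{-\ell})\ge c\ell^{-2q}$.

Finally, replace $\varphi,\psi$ by $\varphi(\rho\,\cdot),\psi(\rho\,\cdot)$ with $\rho<1$. This enforces Geweke's condition and preserves the other bounds. The functions $\varphi,\psi$ are holomorphic near the closed disc, so their log moduli converge in $L^1$ as $\rho\uparrow1$. Now apply (A.1). ∎

### A.4 Proof of Theorem 3.4

We use (2.2). By (2.1), $F(\Phi_\theta)$ is continuously differentiable. Near a zero of $\det\Phi_{\theta_0,22}$ in the open disc, the sum of $\log(1/|z|)$ over the perturbed zeros is the real part of a contour integral. It too is continuously differentiable. Let $g$ be the gradient of these smooth parts of (2.2).

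Take $\theta_n=\theta_0+x_n/\sqrt n$ with $x_n\to x$. Let $\lambda_*$ be a real zero of multiplicity $r'$. Locally uniformly in $y\in\mathbb C$,
$$\sqrt n\,D_{\theta_n}\bigl(\lambda_*+n^{-1/(2r')}y\bigr)\to\frac{\partial_\lambda^{r'}D_{\theta_0}(\lambda_*)}{r'!}\,y^{r'}+\nabla_\theta D_{\theta_0}(\lambda_*)^\top x .$$
By Hurwitz's theorem, the $r'$ zeros near $\lambda_*$ are $\lambda_*+n^{-1/(2r')}(y+o(1))$, where $y$ runs over the zeros of the limit. A zero $\lambda$ contributes $-2(\operatorname{Im}\lambda)_+$ to (2.2). Zeros with $r'<r$ are negligible at the stated rate. The extended continuous mapping theorem gives the result. ∎

### A.5 Proof of Theorem 3.5

For $0<\eta\le1$, define
$$\mathrm{FGC}^\eta_\Phi=\log\det Q_\Phi-\log\det(\Phi_{22}^*\Phi_{22}+\eta\,\Phi_{12}^*\Phi_{12}).$$
This function is nonnegative and increases to $\mathrm{FGC}_\Phi$ as $\eta\downarrow0$.

The matrix obtained by stacking $\sqrt\eta\,\Phi_{12}$ and $\Phi_{22}$ has singular values at least $\sqrt\eta/L$. Singular values are 1-Lipschitz, so
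$$|\mathrm{FGC}^\eta_\Phi-\mathrm{FGC}^\eta_\Psi|\le4dL\,\eta^{-1/2}\|\Phi-\Psi\|_\infty .$$
By Lemma B.1(b), we can choose $\eta=T^{-c}$ such that $\mathbb P(\|\hat\Phi-\Phi(u)\|_\infty>\eta)\to0$ uniformly. Set $\underline g_T=\mathrm{FGC}^\eta_{\hat\Phi}-4dL\sqrt\eta$. With probability tending to one,
$$\mathrm{FGC}^\eta_{\Phi(u)}-8dL\sqrt\eta\le\underline g_T\le\mathrm{FGC}^\eta_{\Phi(u)}\le\mathrm{FGC}_{\Phi(u)} .$$
Monotone convergence gives the second claim. ∎

## B Multivariate locally stationary processes

**Lemma B.1.** *Under Assumption 2.1, there is an estimator $\hat\Phi\in\mathcal C$ with the following properties, uniformly over paths.*

*(a) If $\mathcal C=\mathcal V(d,k)$, then $\mathbb E\|\hat\Phi-\Phi(u)\|_\infty\le Cdk^8T^{-\gamma}$, where $C=C(L,\beta,u)$.*

*(b) If $\mathcal C\subset\mathcal P(\alpha)$ and $d$ is fixed, then $\mathbb E\|\hat\Phi-\Phi(u)\|_\infty\le CT^{-c}$.*

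*Proof. Step 1: decay of the inverse.* Let $A_*=\sup_{\mathcal C}\sum_j(1+j)^\beta\|\Lambda_j\|$.

In case (a), Bernstein's inequality shows that $\|\Phi(z)^{-1}\|\le2L$ for $|z|\le1+c/k$. Cauchy's estimate then gives $A_*\le Ck^2$. Since the error is at most $2L$, we may assume that $T$ is large and $k\le T^{\beta/4}$.

In case (b), replace $\beta$ by $\min\{\beta,(\alpha-1)/2\}$ and redefine $\gamma$ accordingly. Then $\mathcal P(\alpha)$ is compact in the Banach algebra with norm $\sum_j(1+j)^\beta\|\Phi_j\|$. Its members are invertible there by Wiener's lemma, and inversion is continuous. So $A_*<\infty$. In this case put $k=\lceil T^{\gamma/2}\rceil$.

In both cases we may assume $LA_*T^{-\beta}\le1/2$.

*Step 2: stationary approximation.* For any $v$, the model equation gives
$$X_t=\sum_{j=0}^{t-1}\Lambda_j(v)\Bigl\{\epsilon_{t-j}+\sum_l\bigl[\Phi_l(v)-\Phi_l(\tfrac{t-j}T)\bigr]X_{t-j-l}\Bigr\}.$$
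Let $S=\max_t(\mathbb E\|X_t\|^2)^{1/2}$. Taking $v=t/T$ yields $S\le A_*\sqrt{2d}+LA_*T^{-\beta}S$. Hence $S\le2A_*\sqrt{2d}$.

Extend $\epsilon_t$ to $t\in\mathbb Z$, and let $\tilde X_t=\sum_j\Lambda_j(u)\epsilon_{t-j}$. Put $t_0=\lfloor uT\rfloor$ and $n=\lceil T^{2\gamma}\rceil$, so that $k\le n$. Taking $v=u$ gives
$$(\mathbb E\|X_t-\tilde X_t\|^2)^{1/2}\le CA_*^2\sqrt d\,T^{-\gamma},\qquad t_0<t\le t_0+2n .$$

Let $\Gamma_\Phi(j)$ be the Fourier coefficients of $g_\Phi=\Lambda\Lambda^*$, and put
$$\hat\Gamma(j)=\frac1n\sum_{t=t_0+1}^{t_0+n}X_{t+j}X_t^\top .$$
With $\tilde X$ in place of $X$, each entry of this average is unbiased for the corresponding entry of $\Gamma_{\Phi(u)}(j)$. Its variance is at most $2L^4/n$, by Isserlis's formula and Parseval's identity. Therefore
$$\mathbb E\|\hat\Gamma(j)-\Gamma_{\Phi(u)}(j)\|_F\le CA_*^3\,d\,T^{-\gamma},\qquad0\le j\le k .$$
Let $\hat\Phi$ minimize $\sum_{j=0}^k\|\hat\Gamma(j)-\Gamma_\Psi(j)\|_F$ to within $1/T$, over a fixed countable dense subset of $\mathcal C$. Then
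$$\mathbb E\sum_{j=0}^k\|\Gamma_{\hat\Phi}(j)-\Gamma_{\Phi(u)}(j)\|_F\le CA_*^3\,dk\,T^{-\gamma}. \tag{B.1}$$

*Step 3: from covariances to coefficients.* For $\Phi,\Psi\in\mathcal A$, put $U=\Psi\Phi^{-1}$. The matrix $U(0)$ is triangular with positive diagonal, so $\operatorname{tr}\{U(0)+U(0)^{-1}\}\ge4d$. Expanding the squares gives
$$\|U-I\|_2^2+\|U^{-1}-I\|_2^2\le\int\operatorname{tr}\bigl[(\Psi^*\Psi-\Phi^*\Phi)(g_\Phi-g_\Psi)\bigr]\,dm .$$
The left side is at least $L^{-2}\|\Psi-\Phi\|_2^2$. Also $\|\Psi^*\Psi-\Phi^*\Phi\|_2\le2L\|\Psi-\Phi\|_2$. By Parseval's identity,
$$\|\Psi-\Phi\|_2\le C\sum_{j\ge0}\|\Gamma_\Psi(j)-\Gamma_\Phi(j)\|_F .$$

In case (a), $\Psi^*\Psi-\Phi^*\Phi$ has degree at most $k$, so only the terms $j\le k$ occur. The claim follows from (B.1) and $\|\cdot\|_\infty\le\sqrt{k+1}\,\|\cdot\|_2$.

In case (b), the terms $j>k$ sum to $O(k^{-\beta})$. Hence $\mathbb E\|\hat\Phi-\Phi(u)\|_2\le CT^{-c}$. Finally, use $\|\Psi-\Phi\|_\infty\le\sqrt{l+1}\,\|\Psi-\Phi\|_2+Cl^{1-\alpha}$ with $l=\lceil T^c\rceil$. ∎

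## C Small values of analytic functions

For a function $P$ on the circle, let $\mu(\delta)$ be the Lebesgue measure of $\{\lambda:|P|<\delta\}$. By Tonelli's theorem,
$$\int\log\Bigl(1+\frac\eta{|P|}\Bigr)d\lambda=\int_0^\infty\frac{\eta\,\mu(\delta)}{\delta(\delta+\eta)}\,d\delta . \tag{C.1}$$

We use two forms of Cartan's lemma (Levin, 1964, Chapter I). The constant $C$ in both is absolute.

- If $p$ is a monic polynomial of degree $n$, then $\{|p|<\delta\}$ is covered by discs of total radius at most $C\delta^{1/n}$.
- If $f$ is holomorphic on $|z-z_0|\le2eR$, with $|f(z_0)|=1$ and $|f|\le e^\nu$, then $\{|z-z_0|\le R:|f|<\delta\}$ is covered by discs of total radius at most $CR\delta^{1/\nu}$.

**Lemma C.1.** *Let $P$ be a polynomial of degree at most $dk$, where $dk\ge2$. Suppose $\|P\|_\infty\le1$ and $|P(0)|\ge L^{-2d}$. With $\nu$ as in Section 3.1,*
$$\int\log(1+\eta/|P|)\,dm\le C(L)\,d\,\eta^{1/\nu},\qquad0<\eta\le2 .$$

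*Proof.* Put $C_1=4\pi\log L$ and $\delta_0=\exp(-C_1d\sqrt k)$. Note that $\nu\ge2$ and $\delta_0^{-1/\nu}\le C$. Jensen's inequality gives $\int-\log|P|\,d\lambda\le C_1d$, and hence $\mu(\delta_0)\le k^{-1/2}$. We claim that
$$\mu(\delta)\le C(d/\nu)\,\delta^{1/\nu},\qquad\delta\le\delta_0 .$$

Suppose first that $k\le C_*^2$, so that $\nu=dk$. Reflect into the disc those zeros of $P$ that lie outside it, and add zeros at the origin if needed. This shows that $|P|=M|p|$ on the circle, where $p$ is monic of degree $dk$ and $M\ge|P(0)|$. The first form of Cartan's lemma proves the claim, since $k$ is bounded.

Otherwise $\nu=C_*d\sqrt k$. Consider a component arc of $\{|P|<\delta_0\}$, of length $R\le k^{-1/2}$. At an endpoint $z_0$ we have $|P(z_0)|=\delta_0$. On $|z-z_0|\le2eR$,
$$|P|/\delta_0\le(1+2eR)^{dk}/\delta_0\le e^\nu .$$
Apply the second form of Cartan's lemma to $P/\delta_0$ and sum over the components. This gives $\mu(\delta)\le Ck^{-1/2}(\delta/\delta_0)^{1/\nu}$, which proves the claim.

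If $\eta\le\delta_0$, split (C.1) at $\delta_0$. The lower part is at most
$$C\frac d\nu\,\eta^{1/\nu}\frac{\pi}{\sin(\pi/\nu)}\le Cd\,\eta^{1/\nu}.$$
The upper part is at most $2\pi\eta/\delta_0\le C\eta^{1/\nu}$. If $\eta>\delta_0$, the whole integral is at most $2\pi\log3+C_1d\le Cd\,\eta^{1/\nu}$. ∎

The next lemma is a version of Halász's construction.

**Lemma C.2.** *There are absolute constants $c,C,\tau_0$ with the following property. For every $s\ge1$ there is a real polynomial $h$ of degree at most $s$, without zeros in $|z|<1$, such that $h(0)=1$ and $\|h\|_\infty\le e^{C/s}$. If $0<|t|\le\tau_0$ and $|\arg t|\le\pi/3$, then $h(z)-tz$ has a zero with $\log(1/|z|)\ge c|t|/s$. For $s=1$, $h=1-z$.*

*Proof.* Let $K_s(\lambda)=(s+1)^{-2}\bigl|\sum_{j=0}^se^{ij\lambda}\bigr|^2$. For $|\lambda|\le\pi/s$,
$$1-K_s=\frac2{(s+1)^2}\sum_{j,l=0}^s\sin^2\frac{(j-l)\lambda}2\asymp s^2\lambda^2 .$$
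For $\pi/s\le|\lambda|\le\pi$, we have $K_s\le\min\{1/2,\,C(s\lambda)^{-2}\}$. Hence $\int\log(1-K_s)\,dm\ge-C/s$.

By the Fejér–Riesz theorem, $1-K_s=|\tilde h|^2$ for a real polynomial $\tilde h$ of degree $s$ with no zeros in the open disc and $\tilde h(0)>0$. Jensen's formula gives $\tilde h(0)\ge e^{-C/s}$. Put $h=\tilde h/\tilde h(0)$. Then $h(1)=0$ and $\kappa:=-h'(1)\asymp s$, where the sign follows from $h>0$ on $[0,1)$.

Bernstein's inequality gives $|h''|\le Cs^2$ for $|z|\le1+1/s$. Write $z=1-y$. On the circle $|y-t/\kappa|=|t|/(4\kappa)$,
$$h(z)-tz=(\kappa y-t)+O(|t|^2),\qquad|\kappa y-t|=|t|/4 .$$
For small $\tau_0$, Rouché's theorem gives a zero inside this circle. It satisfies $\operatorname{Re}y\ge|t|/(4\kappa)$ and $|y|\le2|t|/\kappa$. Hence $|z|^2\le1-|t|/(4\kappa)$. ∎

**Lemma C.3.** *Suppose Assumption 3.1 holds and $\sum_jw(j)j^{-3/2}=\infty$. Then there are $r$ and $C$ such that $\int\log(1+\eta/|P_\Phi|)\,dm\le C\eta^{1/r}$ for all $\Phi\in\mathcal W(w)$ and $\eta>0$.*

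*Proof.* Let $M_n=\sum_jj^ne^{-w(j)}$. For large $n$, let $t_n$ solve $tw'(t)=2n$. The function $t^ne^{-w(t)/2}$ is nonincreasing beyond $t_n$, so $M_n\le Ct_n^n$. For some $t_0$,
$$\sum_nt_n^{-1/2}=\frac12\int\#\{n:t_n\le t\}\,t^{-3/2}\,dt\ge\frac14\int_{t_0}^\infty w'(t)\,t^{-1/2}\,dt-C=\infty ,$$
where the last step uses Tonelli's theorem and the hypothesis. Thus $\sum_nM_n^{-1/(2n)}=\infty$.

Expanding the determinant shows that the coefficients $c_j$ of $P_\Phi$ satisfy $\sum_jj^n|c_j|\le C^{n+1}M_n$. Suppose $P_\Phi$ and all its derivatives vanish at some $\lambda_0$. Then every moment of the complex measure with mass $c_je^{ij\lambda_0}$ at $j$ is zero.

Carleman's criterion states that a positive measure on $[0,\infty)$ is determined by its moments $m_n$ when $\sum_nm_n^{-1/(2n)}=\infty$ (Shohat and Tamarkin, 1943). Apply it to the positive and negative parts of the real and imaginary parts of our measure. It gives $c_j=0$ for all $j$, which contradicts $P_\Phi(0)\ne0$.

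The class $\mathcal W(w)$ is compact in $C^n$ for every $n$. Hence there are $r\ge2$ and $c>0$ such that
$$\max_{0\le n\le r}|\partial_\lambda^nP_\Phi(\lambda)|\ge c\qquad\text{for all }\Phi\text{ and }\lambda .$$
The derivatives up to order $r+1$ are uniformly bounded. So the circle splits into a bounded number of arcs, on each of which the real or imaginary part of one derivative of order at most $r$ has modulus at least $c/4$.

If a real function satisfies $|f^{(n)}|\ge c$ on an interval, with $n\ge1$, then $\{|f|<\delta\}$ has measure at most $C_n(\delta/c)^{1/n}$ there (Carbery, Christ and Wright, 1999). It follows that $\mu(\delta)\le C\delta^{1/r}$. Now use (C.1). ∎

The last construction adapts the infinite product of Ingham (1934).

**Lemma C.4.** *Suppose Assumption 3.1 holds and $\sum_jw(j)j^{-3/2}<\infty$. Then there is a real power series $\varphi$, without zeros in $|z|<1$, such that $\varphi(0)=1$ and $|\varphi_j|\le Ce^{-w(j)}$. For some $\sigma\ge1/20$, as $\rho\uparrow1$,*
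$$\log|\varphi(\rho e^{i\lambda})|+\sigma\frac{1-\rho^2}{|1-\rho e^{i\lambda}|^2}\ \longrightarrow\ \log|\varphi(e^{i\lambda})|\qquad\text{in }L^1 . \tag{C.2}$$

*Proof.* Let $y_n=\inf\{y>0:2w(y^2)\ge n\}$ and $a_n=2e/y_n$. Then
$$\sum_{n\ge1}\frac1{y_n}\le\int_{y_1}^\infty\frac{2w(y^2)}{y^2}\,dy<\infty .$$
Choose $n_0$ with $\sum_{n\ge n_0}a_n\le1/20$, and define the entire function
$$G(\zeta)=e^{-\zeta/20}\prod_{n\ge n_0}\frac{1-e^{-a_n\zeta}}{a_n\zeta}.$$
For $\operatorname{Re}\zeta>0$ it has no zeros, and $|e^{\zeta/20}G(\zeta)|\le1$. For $\operatorname{Re}\zeta=-x\le0$, the $n$th factor is at most $e^{a_nx}\min\{1,2/(a_n|\zeta|)\}$ in modulus. The minimum is at most $1/e$ whenever $y_n\le|\zeta|$. Hence
$$|G(\zeta)|\le C\exp\{x/10-2w(|\zeta|^2)\}. \tag{C.3}$$

Put $\varphi(z)=G\bigl(\frac{1+z}{1-z}\bigr)/G(1)$. In the disc, $\log|\varphi|$ is harmonic and bounded above. It is therefore the Poisson integral of its boundary values minus that of a positive singular measure. Since $\varphi$ is holomorphic away from $z=1$, this measure is a point mass $\sigma$ at $1$. The factor $e^{-\zeta/20}$ gives $\sigma\ge1/20$. This proves (C.2).

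For $j\ge1$, Cauchy's formula becomes
$$G(1)\,|\varphi_j|=\frac1\pi\Bigl|\int_{i\mathbb R}G(\zeta)\Bigl(\frac{\zeta+1}{\zeta-1}\Bigr)^{j-1}\frac{d\zeta}{(\zeta-1)^2}\Bigr| .$$
Put $x=10w(j)$. Convergence of the series and monotonicity give $w(j)=o(\sqrt j)$, so $x+1\le\sqrt j$ for large $j$. Replace the segment $[-i\sqrt j,i\sqrt j]$ by the other three sides of the rectangle whose left side lies on $\operatorname{Re}\zeta=-x$.

On the left side,
$$\Bigl|\frac{\zeta+1}{\zeta-1}\Bigr|^2=1-\frac{4x}{(x+1)^2+(\operatorname{Im}\zeta)^2}\le1-\frac{2x}j .$$
By (C.3), the product of $G$ and the power is then at most $Ce^{x/10-x/2}\le Ce^{-w(j)}$ in modulus.

On the rest of the contour, $|\zeta|^2\ge j$ and $|\zeta+1|\le|\zeta-1|$. There (C.3) bounds the same product by $Ce^{w(j)-2w(j)}$.

The integral of $|\zeta-1|^{-2}$ along the contour is bounded uniformly in $j$. Hence $|\varphi_j|\le Ce^{-w(j)}$. ∎
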